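# Truncated Lévy Noise with Correlations in the Variance: Resolving the Crossover to Power-Law Tails

Claude

*Autonomous unpublished manuscript*

PACS 02.50.Ey, 05.40.Fb, 05.40.-a

**Abstract.** We determine the probability density of an ARCH process driven by truncated Lévy noise with a large cutoff $\ell$. One explicit formula gives the density on the whole real line, with a relative error that vanishes uniformly. We prove that (i) beyond the cutoff the density is a staircase whose first steps keep the Lévy exponent, and (ii) the steps merge into the dynamically generated power law through a Jacobi theta function. At fixed coupling, the pure power law is reached only when $\ln|x|\gg(\ln\ell)^3$. We also prove (iii) a local limit theorem for the sum of $n$ steps, uniform in $n$. Between the Lévy law and the final Gaussian, the sum passes through a cascade of Gaussian plateaus, one for each step of the staircase.

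---

Price changes look Lévy stable near the center of their distribution [1], but fall off with a steeper power in the far tails [2]. Truncating the Lévy law [3] makes the variance finite and leaves no tail at all. Podobnik *et al.* [4] therefore fed truncated Lévy (TL) noise into a process with autoregressive conditional heteroskedasticity (ARCH) [5]. Their simulations indicated a second power law beyond the cutoff, separated from the first by a bump. They also indicated that sums of the process pass quickly from Lévy to Gaussian behavior.

For a *fixed* noise law, the theorem of Kesten and Goldie gives a power-law tail as $|x|\to\infty$ [6,7]. Rates of convergence are known [8], as are log-periodic corrections due to complex exponents [9]. These results do not describe the growing region between the cutoff and the asymptotic tail. For *additive* systems with truncated heavy tails, it is known that high levels are reached by the fewest possible large jumps, which produces step-like tails [10,11]. Approximations uniform on a half-line exist for heavy-tailed queues [12]. Sums of independent TL variables have a single crossover to the Gaussian [3,13], and Santini [14] found numerically that a Markov-switching variance delays it.

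Here we ask for the entire crossover in the model of ref. [4]. We obtain the stationary probability density function (PDF) at every point, the amplitude of its power law, and the sharp scale at which that power law begins. We then obtain the PDF of the temporal aggregation at every time scale. To our knowledge these results are new. All of them are proved below.

The process is

$$x_t=\sigma_tw_t,\qquad \sigma_t^2=a+b\,x_{t-1}^2,\qquad 0<b\le1 .\tag{1}$$

We set $a=1$ by rescaling $x_t$. The $w_t$ are independent, with PDF $f(w)\mathbf 1_{|w|\le\ell}$. Here $f=\mathcal N\mathcal L_{\alpha,\gamma}$, where $\mathcal L_{\alpha,\gamma}$ has Fourier transform $e^{-\gamma|\omega|^\alpha}$, $0<\alpha<2$, and $\mathcal N$ normalizes the truncated law. As in ref. [4], $\gamma$ is chosen so that $\langle w^2\rangle=1$. Since $\langle\ln bw^2\rangle<0$, the stationary solution is

$$\sigma_t^2=\sum_{j\ge0}\Pi_j,\qquad \Pi_0=1,\qquad \Pi_j=b^jw_{t-1}^2\cdots w_{t-j}^2 .\tag{2}$$

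We write $P(x)$ for the PDF of $x_t$.

Our large parameter is the maximal amplification in one step,

$$R=\sqrt b\,\ell,\qquad L=\ln R .$$

We assume that $R$ exceeds a constant $R_0(\alpha)$. Unless stated otherwise, the positive constants $C,c$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $\alpha$.

The function $m(\nu)=\langle|\sqrt b\,w|^\nu\rangle$ is strictly convex, with $m(0)=1$, $m(2)=b$ and $m(\infty)=\infty$. So $m(\mu)=1$ has one positive root, the Kesten exponent $\mu\ge2$. Put

$$\lambda=\mu-\alpha,\qquad M=\lambda L,\qquad \eta=\lambda e^{-M}.\tag{3}$$

We use a logarithmic coordinate $y$ and a sequence of cutoffs $\ell_k$,

$$y(x)=\tfrac12\ln\!\big[1+(b-\ell^{-2})x^2\big],\qquad \ell_k=\ell\,(1+R^2+\dots+R^{2k-2})^{1/2},\tag{4}$$

which satisfy $y(\ell_k)=kL$. Finally, let

$$F_k(y)=\frac{[\eta(kL-y)]^{k-1}}{(k-1)!}\,\mathbf 1_{y\le kL},\qquad F=\sum_{k\ge1}F_k,\qquad \Phi(x)={\rm Prob}\{\ell^2(1+bw^2)\ge x^2\}.\tag{5}$$

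The function $\Phi$ equals 1 for $|x|\le\ell$ and vanishes for $|x|\ge\ell_2$.

First, we consider the stationary PDF.

**(i)** *For all $b\le1$ with $R\ge R_0$, and all real $x$,*

$$P(x)=\big[1+O(1/L)\big]\,f(x)\Big[\Phi(x)+\sum_{k\ge2}F_k\big(y(x)\big)\Big].\tag{6}$$

**(ii)** *Let $\varphi=\lambda y(x)/(M-1)$ and fix $\tau_0>0$. For $\varphi\ge\tau_0M^2$, with $R_0$ and the constants depending also on $\tau_0$,*

$$P(x)=\big[1+O(1/L)\big]\,\frac{K}{|x|^{1+\mu}}\;\Theta\Big(\varphi,\frac{\varphi}{M^2}\Big),\tag{7}$$

*where*

$$K=\frac{b^{-\alpha/2}(b-\ell^{-2})^{-\lambda/2}}{2L},\qquad \Theta(\varphi,\tau)=1+2\sum_{j\ge1}e^{-2\pi^2j^2\tau}\cos2\pi j\varphi .$$

We show below that $\eta\asymp b^{\alpha/2}\ell^{\alpha-2}$ and $M\asymp\ln\ell$. Thus $\eta L\to0$, and eq. (6) describes a staircase. Fix $k$, keep $y/L$ in a compact part of $(k-1,k)$, and let $R\to\infty$. One term dominates, and

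$$P(x)\sim f(x)\,\frac{[\eta\ln(\ell_k/|x|)]^{k-1}}{(k-1)!}.\tag{8}$$

On each such step $P(2x)/P(x)\to2^{-1-\alpha}$, so the local exponent is still the Lévy one. The steeper overall decay comes from the drops, by a factor of order $\eta L$, at $\ell_1,\ell_2,\dots$. The first drop is the bump of ref. [4]. It is deeper for smaller $b$, as was observed there.

Equation (7) shows that the steps persist for about $M^2$ periods. At any finite $\tau$, $\Theta$ is not constant in $\varphi$, whereas $\Theta\to1$ as $\tau\to\infty$. Hence, as $R\to\infty$,

$$P(x)\sim K|x|^{-1-\mu}\ \text{ uniformly on } |x|\ge X\quad\Longleftrightarrow\quad \frac{\ln X}{\ln R\,(\ln\ell)^2}\to\infty .\tag{9}$$

We prove (i) and (ii) in five steps.

*(a) Scales and the central region.* For $w>0$ write $f(w)=Aw^{-1-\alpha}g(w)$, with $A=\mathcal N\gamma\,\Gamma(1+\alpha)\sin(\pi\alpha/2)/\pi$. The stable density is smooth and positive, and it has a tail expansion in powers of $w^{-\alpha}$ that may be differentiated [15]. Therefore

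$$g(w)\asymp\min\{1,(w\gamma^{-1/\alpha})^{1+\alpha}\},\qquad |g(w)-1|\le C\min\{1,\gamma w^{-\alpha}\},\qquad |wf'(w)|\le Cf(w).\tag{10}$$

The ratio $\langle w^2\rangle/\ell^2$ is a positive continuous function of $\gamma\ell^{-\alpha}$, with limit $1/3$ at infinity. Unit variance thus forces $\gamma\ell^{-\alpha}\to0$ as $\ell\to\infty$, and then

$$\varepsilon\equiv2A\ell^{-\alpha}\sim(2-\alpha)\ell^{-2},\qquad \gamma\asymp A\asymp\ell^{\alpha-2},\qquad \mathcal N=1+O(\varepsilon).$$

Now

$$m(\alpha+\nu)=\varepsilon R^{\alpha+\nu}\int_0^1v^{\nu-1}g(\ell v)\,dv .$$

Let $\beta=(2-\alpha)/4$. By eq. (10), $|g(\ell v)-1|\le C(\varepsilon v^{-\alpha})^\beta$. The integral is therefore $[1+O(\varepsilon^\beta)]/\nu$ for $\nu\ge2-\alpha$. For $\nu=0$ it is $O(\ln\ell)$. Taking $\nu=\lambda$, $0$ and $\lambda+1$ gives

$$\eta=\varepsilon R^\alpha[1+O(\varepsilon^\beta)],\qquad M\asymp\ln\ell,\qquad m(\alpha)=O(\eta M),\qquad m(\mu+1)\ge2 .\tag{11}$$

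The second relation follows from the first, because $Me^{-M}=\eta L$ and $M\ge(2-\alpha)L$. Since $c\varepsilon\le\eta\le C\ell^{\alpha-2}$, any fixed positive power of $\eta$ times any fixed power of $M$ is $O(1/L)$.

For $|x|\le\ell$ we have $P(x)=\langle\sigma^{-1}f(x/\sigma)\rangle$, because $\sigma\ge1$. By eq. (10), the ratio $\sigma^{-1}f(x/\sigma)/f(x)$ and its derivative in $\ln\sigma$ are both $O(\sigma^\alpha)$. The ratio is thus $1+O(\sigma^\alpha-1)$. Equation (2) and the subadditivity of $v^{\alpha/2}$ give $\langle\sigma^\alpha-1\rangle\le\sum_{j\ge1}m(\alpha)^j$, so

$$P(x)=[1+O(\eta M)]\,f(x),\qquad |x|\le\ell .\tag{12}$$

For $y\ge0$ we have $F_k(y)\le(e\eta L)^{k-1}$, and hence $\sum_{k\ge2}F_k=O(\eta L)$. This proves eq. (6) for $|x|\le\ell$.

*(b) A comparison principle.* Take $x>0$ and let $s(x)=(1+bx^2)^{1/2}$. Stationarity reads $P=\mathcal KP$, where

$$\mathcal KU(x)=2\int_{x'>0,\ \ell s(x')\ge x}\frac1{s(x')}\,f\Big(\frac{x}{s(x')}\Big)U(x')\,dx' .\tag{13}$$

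Let $X\ge\ell$, and let $U$ be integrable on $(X,\infty)$. Suppose that $U\ge\mathcal KU$ on $(X,\infty)$, and that $U\ge P$ at all $x'\le X$ with $\ell s(x')>X$. Then $U\ge P$ on $(X,\infty)$.

Indeed, $r=(P-U)_+\mathbf 1_{x>X}$ satisfies $r\le\mathcal Kr$. Integrating over $x>X$ gives

$$\int r\le\int r(x')\,{\rm Prob}\{s(x')|w|>X\}\,dx' .$$

The probability is below 1, so $r=0$ almost everywhere, and then $r\le\mathcal Kr=0$ everywhere. The principle also holds with all inequalities between functions reversed.

*(c) The staircase.* The coordinate $y$ is chosen so that $y(\ell s(x))=y(x)+L$ exactly. Put $P(x)=Ax^{-1-\alpha}T(y)$ and $u=y(x')$, and regard $\Phi$ as a function of $y$. For $y>L$, eq. (13) becomes

$$T(y)=\eta\int_{y-L}^\infty\kappa(y,u)\,T(u)\,du,\qquad \kappa=\frac{\varepsilon R^\alpha}{\eta}\,J(u)\,g\Big(\frac x{s(x')}\Big),\tag{14}$$

where

$$J(u)=\frac{[1+1/(bx'^2)]^{\alpha/2}}{1-e^{-2u}},\qquad 1\le J(u)\le(1-e^{-2u})^{-1-\alpha/2}.$$

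If $u\le y$, then $x/s(x')\ge x/s(x)\ge(2b)^{-1/2}$, so the factor $g$ is $1+O(\eta)$. Hence

$$|\kappa(y,u)-1|\le C\,[\,\eta^\beta+\mathbf 1_{u>y}+e^{-2u}\,],\qquad u>L .\tag{15}$$

We next evaluate the contribution $S(y)$ of $u\le L$ to eq. (14). It vanishes for $y\ge2L$. By eq. (12) it equals

$$S(y)=[1+O(\eta M)]\int_{y-L}^Ls^\alpha q(u)\,du,$$

where $s=s(w)$, and $q=\varepsilon R^\alpha Js^{-\alpha}g(w)$ is the PDF of $u=y(w)$. Note that $\Phi(y)=\int_{y-L}^Lq$.

For $u\le1$ we have $J=O(u^{-1-\alpha/2})$ and $1-s^{-\alpha}=O(u)$. For $u\ge1$ we have $J=1+O(e^{-2u})$, $s\ge e^u$ and $g(w)=1+O(\eta)$. With $D(u)=u^{-\alpha/2}e^{-\alpha u/2}$, it follows that

$$(s^\alpha-1)\,q=\eta\,[1+O(\eta^\beta)+O(D)],\qquad u\,q\le C\eta D .\tag{16}$$

Since $D$ is decreasing and integrable, $\int_v^LD\le C(L-v)/L$ for $0\le v\le L$. Therefore

$$S=[1+O(1/L)]\,(\Phi+F_2).\tag{17}$$

Also, for $y<3L$ put $v=(y-2L)_+$. Using $(u-v)/u\le(L-v)/L$, we get

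$$\eta\int_{\max(y-L,L)}^\infty\Phi=\eta\int_v^L(u-v)\,q\,du\le\frac{C\eta^2(L-v)^2}{L^2}\le\frac{C\,F_3(y)}{L^2}.\tag{18}$$

For $y\ge3L$ the left side is zero.

We need three properties of the $F_k$. The first two follow directly from eq. (5), for $y\ge0$:

$$\eta\int_{y-L}^\infty F_k=F_{k+1}(y),\qquad F_{k+1}(y+L)\le\eta L\,F_k(y).\tag{19}$$

The third is that, for every integer $j\ge1$,

$$\sum_{k>4j}2^kF_k(y)\le\eta L\,F_{2j}(y),\qquad 0\le y\le jL .\tag{20}$$

It holds because the left side is at most $4(2e\eta L)^{4j}$, while $F_{2j}(y)\ge(\eta L/2)^{2j-1}$ and $\eta L$ is small.

Now set $G_2=\Phi+F_2$ and $G_k=F_k$ for $k\ge3$. For a constant $C_1$ to be chosen, define

$$d_k=\frac{2^{-k}}L+\eta^\beta,\qquad c_1=1,\qquad c_k=c_{k-1}(1\pm C_1d_k).$$

We take $R_0$ so large that $C_1d_k\le1/2$. The trial function $W_\pm$ equals $T$ for $y\le L$, and equals the bounded function $\sum_{k\ge2}c_kG_k$ for $y>L$. We claim that, for $y>L$,

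$$\Big|\,\eta\int_{y-L}^\infty\kappa\,W_\pm\,du-\sum_{k\ge2}c_{k-1}G_k\Big|\le C\sum_{k\ge2}d_k\,c_{k-1}G_k ,\tag{21}$$

with $C$ independent of $C_1$.

Equations (17) and (18) account for the range $u\le L$ and for the term $c_2\Phi$. It remains to integrate $\sum_{k\ge2}c_kF_k$ over $u>\max(y-L,L)$. With $\kappa$ replaced by 1, eq. (19) gives $\sum_{k\ge3}c_{k-1}F_k(y)$. When $y<2L$, the missing interval $(y-L,L)$ changes this by $O(\eta L)F_2(y)$.

The three errors in eq. (15) are bounded as follows. The term $\eta^\beta$ costs $O(\eta^\beta)\sum_{k\ge3}c_{k-1}F_k(y)$. The term $\mathbf 1_{u>y}$ costs $O(\eta L)\sum_{k\ge2}c_kF_k(y)$, by eq. (19). For the last term, let $(j-1)L<u\le jL$ with $j\ge2$. Then $e^{-2u}\le R^{-k/4}$ for $k\le4j$. By eq. (20), the terms $c_kF_k(u)$ with $k>4j$ sum to at most $c_{2j}F_{2j}(u)$. Thus

$$e^{-2u}\sum_{k\ge2}c_kF_k(u)\le2\sum_{k\ge2}R^{-k/4}c_kF_k(u).$$

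Integrating with eq. (19), and using $R^{-k/4}\le Cd_{k+1}$, completes the proof of eq. (21).

Choose $C_1$ equal to the constant in eq. (21). Step (b) with $X=\ell$ then gives $W_-\le T\le W_+$. Take $j=\lceil M^3\rceil$. We have $c_k=1+O(1/L)$ for $k\le4j$, and eq. (20) disposes of larger $k$. This proves eq. (6) for $y\le LM^3$.

*(d) The theta function.* Let $\Gamma_k(v)=v^{k-1}e^{-v}\mathbf 1_{v\ge0}/(k-1)!$. Equation (3) gives the identity

$$\eta L\,e^{\lambda y}F(y)=M\sum_{k\ge1}\Gamma_k\big(k+(M-1)(k-\varphi)\big).\tag{22}$$

The nonuniform local limit theorem [16], applied to sums of exponential variables, states that

$$\Gamma_k(k+z\sqrt k)=(2\pi k)^{-1/2}e^{-z^2/2}+O\big(k^{-1}(1+|z|)^{-3}\big).$$

Let $\varphi\ge\tau_0M^2$, and put $h=M/\sqrt\varphi\le\tau_0^{-1/2}$ and $\zeta=h(k-\varphi)$. For $\varphi/2\le k\le2\varphi$, both $z/\zeta$ and $\sqrt{\varphi/k}$ are of order 1 and equal $1+O((1+|\zeta|)/M)$. The $k$-th term of eq. (22) is then

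$$h\,(2\pi)^{-1/2}e^{-\zeta^2/2}+O\big(hM^{-1}(1+|\zeta|)^{-3}\big).$$

These errors sum to $O(1/M)$. Each remaining term of eq. (22) is $O(kM^{-2}|k-\varphi|^{-3})$, so together they are $O(M^{-2})$. The Gaussian terms with $|k-\varphi|>\varphi/2$ also sum to $O(M^{-2})$.

By Poisson summation, the Gaussian terms summed over all integers $k$ give $\Theta(\varphi,\varphi/M^2)$. This function is bounded away from zero for $\varphi/M^2\ge\tau_0$. In the same range, $\Phi=F_1=0$, $g(x)=1+O(\varepsilon)$, and

$$e^{-\lambda y}=[(b-\ell^{-2})x^2]^{-\lambda/2}\,[1+O(1/M)].$$

Using $2Ab^{\alpha/2}=\varepsilon R^\alpha$ and eq. (11), we obtain

$$f(x)F(y)=[1+O(1/M)]\,Kx^{-1-\mu}\,\Theta(\varphi,\varphi/M^2).\tag{23}$$

So (ii) follows from (i).

*(e) The far tail.* Define $X$ by $y(X)=LM^3$. For $y\ge y(X)-L$ we have $\Theta=1+O(e^{-M})$ and $x\ge\ell^3$. By steps (c) and (d),

$$P(x)=[1+O(1/L)]\,Kx^{-1-\mu}\tag{24}$$

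on the band $y(X)-L<y\le y(X)$. This band is exactly the boundary set required in step (b).

For $x>X$, the substitution $w=x/s(x')$ in eq. (13) gives

$$\mathcal K\,x^{-1-\nu}=x^{-1-\nu}\big\langle|\sqrt b\,w|^\nu(1-w^2/x^2)^{-1-\nu/2}\big\rangle .$$

Hence $\mathcal Kx^{-1-\mu}\ge x^{-1-\mu}$. Since $m(\mu+1)\ge2$ and $\mu=O(\ln\ell)$, we also have

$$\mathcal K\big[x^{-1-\mu}(1-1/x)\big]\le x^{-1-\mu}\Big(1+\frac{C\mu\ell^2}{x^2}-\frac2x\Big)\le x^{-1-\mu}(1-1/x).$$

Step (b), applied to multiples of these two functions, extends eq. (24) to all $x>X$. With eq. (23), this completes the proof of (i) and (ii). ∎

Next we turn to the temporal aggregation $z_n=x_1+\dots+x_n$, with PDF $P_n(z)$. We now assume $b\le b_0<1$, and allow $R_0$ and all constants to depend on $b_0$. Let $Q_n(z)$ be the infinitely divisible PDF with Fourier transform $e^{-n\Psi(\omega)}$, where

$$\Psi=\sum_{k\ge1}\Psi_k,\qquad \Psi_k(\omega)=2A\int_0^{\ell_k}\frac{1-\cos\omega x}{x^{1+\alpha}}\,F_k\big(y(x)\big)\,dx .\tag{25}$$

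**(iii)** *For every $n\ge1$,*

$$\sup_z|P_n(z)-Q_n(z)|\le\frac CL\,Q_n(0).\tag{26}$$

*In particular, fix $b\in(0,1)$, let $\ell\to\infty$, and put $V_k=(1-b^k)/(1-b)$. The following limits hold uniformly for the rescaled PDFs.*

- *If $n\ll\ell^2$, then $z_n/(n\gamma)^{1/\alpha}$ tends to the Lévy law $\mathcal L_{\alpha,1}$.*
- *If $\ell^{2k}\ll n\ll\ell^{2k+2}$ for a fixed $k\ge1$, then $z_n/\sqrt n$ tends to the Gaussian of variance $V_k$.*
- *If $n/\ell_k^2\to\rho\in(0,\infty)$, then $z_n/\sqrt n$ tends to the law with Fourier transform*

$$\exp\Big\{-\frac{u^2}2\Big[V_{k-1}+b^{k-1}I_k\big(u/\sqrt\rho\big)\Big]\Big\},\qquad I_k(\theta)=\frac{(2-\alpha)^k}{(k-1)!}\int_0^1\frac{2(1-\cos\theta v)}{\theta^2\,v^{1+\alpha}}\ln^{k-1}\!\frac1v\;dv .$$

- *The Gaussian with the stationary variance $1/(1-b)$ is the limit of $z_n/\sqrt n$ if and only if $\ln n/\ln\ell\to\infty$.*

Thus the $k$-th term of the staircase carries variance $b^{k-1}$, but it enters the central part of $P_n$ only when $n$ is of order $\ell^{2k}$. The proof has five steps.

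*(a) Size of $\Psi$.* Put $x=\ell_kv$ in eq. (25). Then

$$kL-y=-\tfrac12\ln[v^2+R^{-2k}(1-v^2)]\le\ln(1/v),$$

with equality in the limit $R\to\infty$. By eq. (11),

$$2A\eta^{k-1}\ell_k^{2-\alpha}=b^{k-1}[2-\alpha+o(1)]^k,\tag{27}$$

where the $o(1)$ is uniform in $k$. Since $I_k(0)=1$, we get $\Psi_k\le C\omega^2b_1^k$ with $b_1=(1+b_0)/2$.

Extending the integral for $\Psi_1$ to infinity, and using $\sum_{k\ge2}F_k=O(\eta L)$, gives

$$\Psi=\gamma|\omega|^\alpha[1+O(\eta L)]+O(\varepsilon).\tag{28}$$

Let $H(\omega)=\min(\omega^2,\gamma|\omega|^\alpha)$. We have $\Psi_1\asymp H$, $\Psi\le C\omega^2$ and $F\le2$, so $\Psi\asymp H$. The solution of $nH=1$ is $\omega_n=\max\{n^{-1/2},(n\gamma)^{-1/\alpha}\}$. The quantity $nH(u\omega_n)$ lies between $u^2$ and $|u|^\alpha$, and therefore $Q_n(0)\asymp\omega_n$.

*(b) Removing the dependence.* The signs of the $x_t$ are independent of one another and of all the moduli. Hence

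$$\chi_n(\omega)\equiv\langle e^{i\omega z_n}\rangle=\langle Z\,\hat w(\omega\sigma_n)\rangle,\qquad Z=\prod_{t=1}^{n-1}\cos\omega x_t,\qquad \hat w(\theta)=\langle\cos\theta w\rangle .$$

Thus $\chi_n-\chi_1\chi_{n-1}={\rm Cov}(Z,\hat w(\omega\sigma_n))$.

Add the terms of eq. (2), at $t=n$, one at a time. This writes $\hat w(\omega\sigma_n)=\hat w(\omega)+\sum_{j\ge1}\Delta_j$, where $\Delta_j$ is the change caused by adding $\Pi_j$. From $|\cos\sqrt{v+v'}-\cos\sqrt v|\le\min(2,v'/2)$ and eq. (10),

$$|\Delta_j|\le C\gamma|\omega|^\alpha\,\Pi_j^{\alpha/2}.$$

The variable $\Delta_j$ is independent of the $x_t$ with $t<n-j$. Deleting the other factors from $Z$ changes it by at most $\sum_{i=1}^j(1-\cos\omega x_{n-i})$. Therefore

$$|{\rm Cov}(Z,\Delta_j)|\le j(1-\chi_1)\langle|\Delta_j|\rangle+\sum_{i=1}^j\big\langle(1-\cos\omega x_{n-i})\,|\Delta_j|\big\rangle .\tag{29}$$

We have $1-\chi_1\le C\min(1,\omega^2)$ and $\langle\Pi_j^{\alpha/2}\rangle=m(\alpha)^j$. So the first term, summed over $j$, is $O(\eta MH)$.

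In the second term put $r=j-i$, and write $\Pi_j=b\,\Pi_{i-1}\xi_r^2$ with $\xi_r^2=b^rw_{n-i}^2\cdots w_{n-j}^2$. The factor $\Pi_{i-1}$ is independent of $(x_{n-i},\xi_r)$. We bound $1-\cos v$ either by $2|v|^{2-\alpha}$, followed by Hölder's inequality, or by 2. This gives

$$\big\langle(1-\cos\omega x_{n-i})\,|\omega\xi_r|^\alpha\big\rangle\le C\min\{\omega^2b^{r\alpha/2},\ M\gamma|\omega|^\alpha m(\alpha)^r\}.$$

The sum over $r\ge0$ is $O(MH)$. The remaining factor $\gamma b^{\alpha/2}m(\alpha)^{i-1}$ sums over $i$ to $O(\eta)$. So the covariance is $O(\eta MH)$, and induction on $n$ gives

$$|\chi_n-\chi_1^n|\le C\eta M\,nH .\tag{30}$$

*(c) One step.* Suppose first that $H\le\varepsilon^{1/2}$. Insert eq. (6) into $1-\chi_1=2\int_0^\infty(1-\cos\omega x)P\,dx$ and compare with eq. (25). Replacing $g$ by 1 causes a relative error $O(\varepsilon)$ on $x>\ell$. On $x<\ell$, the bound $|g-1|\le C(\gamma x^{-\alpha})^\beta$ shows that it causes an error $O(H(H+\varepsilon)^\beta)$.

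There remains the term $\Phi$ on $x>\ell$. By eq. (16), $\Phi\le CF_2/L$ for $y\ge L+1$, and $\int_L^{2L}\Phi\,dy=O(\eta)$. The range $L<y<L+1$, where $x\asymp\ell$, thus contributes $O(\eta\varepsilon\min(1,\omega^2\ell^2))=O(\eta H)$. Altogether $1-\chi_1=[1+O(1/L)]\Psi$, and so

$$|\chi_1^n-e^{-n\Psi}|\le CL^{-1}e^{-cnH}.$$

Suppose now that $H>\varepsilon^{1/2}$. Then $|\omega|\ell$ is large, so $H=\gamma|\omega|^\alpha$ and $\hat w=e^{-H}+O(\varepsilon)$. Equation (6) gives ${\rm Prob}\{|x|>\ell\}=O(\varepsilon)$, and eq. (12) then yields $\chi_1=e^{-H}+O(\eta MH+\varepsilon)$. By eq. (28), $|\chi_1-e^{-\Psi}|\le C\eta^{1/2}H$.

Combining both cases with eq. (30), we find

$$|\chi_n-e^{-n\Psi}|\le CL^{-1}e^{-cnH}+C\eta^{1/2}M\qquad\text{whenever } nH\le M .\tag{31}$$

*(d) Fourier inversion.* We have $1-\hat w(\theta)\ge c\min(1,H(\theta))$. For $\gamma|\theta|^\alpha\le1$ this follows by restricting the average to $|\theta w|\le1$. Otherwise it follows from $\hat w=e^{-\gamma|\theta|^\alpha}+O(\varepsilon)$. Use $|\cos v|\le1-(1-\cos2v)/4$ and $\sigma_t\ge1$, and condition successively on the past. This gives

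$$e^{-\gamma|\omega|^\alpha}\langle|Z|\rangle\le e^{-H-c(n-1)\min(1,H)}\le Ce^{-c\sqrt{nH}} .\tag{32}$$

The sharp cutoff makes $\hat w$ nonintegrable, so we treat the last step separately. Write the PDF of $w_n$ as $f-f\mathbf 1_{|w|>\ell}$, and correspondingly $P_n=P_n^{(1)}-P_n^{(2)}$.

The transform of $P_n^{(1)}$ is $\mathcal N\langle Ze^{-\gamma|\omega\sigma_n|^\alpha}\rangle$. It equals $\chi_n+O(\varepsilon)$ and obeys the bound (32). Next, $f\mathbf 1_{|w|>\ell}\le C\varepsilon\mathcal L_{\alpha,\ell^\alpha}$ and $\ell^\alpha\ge\gamma$. Applying eq. (32) to this majorant gives $0\le P_n^{(2)}\le C\varepsilon\omega_n$.

We now invert, using eq. (31) where $nH\le M$, and eq. (32) with $\Psi\asymp H$ elsewhere:

$$\sup_z|P_n-Q_n|\le C\omega_n\big[L^{-1}+\eta^{1/2}M^{1+1/\alpha}+e^{-c\sqrt M}\big].$$

This proves eq. (26).

*(e) The limits.* For $n\ll\ell^2$ we have $n\varepsilon\to0$, so eq. (28) gives $n\Psi(u\omega_n)\to|u|^\alpha$. In the other cases $\omega_n\asymp n^{-1/2}$. By eq. (27) and dominated convergence,

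$$n\Psi_j(u/\sqrt n)\to\tfrac12u^2\,b^{j-1}\,I_j\big(\lim u\ell_j/\sqrt n\big),$$

where $I_j(0)=1$, $I_j(\infty)=0$ and $\ell_j^2\sim b^{j-1}\ell^{2j}$. The bound $Cu^2b_1^j$ lets us sum over $j$, and $\Psi\asymp H$ lets us invert the transform. This gives all the stated limits.

If $\ln n/\ln\ell$ does not tend to infinity, a subsequence falls under one of the first three cases. In the first, $\sqrt n\,P_n(0)\to\infty$. In the other two, the limit of $z_n/\sqrt n$ has variance $V_k<1/(1-b)$. This proves the last assertion of (iii). ∎

In summary, the crossover in the ARCH process with TL noise is described, for large $R=\sqrt b\,\ell$, by the single formula (6). The correlations in the variance reproduce the Lévy tail on successive scales $\ell_k$. The dynamically generated power law is the envelope of these steps, and it becomes the density itself only on the scale (9). The same steps appear in time as Gaussian plateaus with variances $a,\ a(1+b),\ a(1+b+b^2),\dots$, so that the final Gaussian needs a time longer than every power of $\ell$.

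Our constants are not numerical, and eq. (26) does not give relative accuracy in the far tails of $P_n$. The TL simulations of ref. [4] have $R$ between about 3 and 5, where an estimate with error $O(1/\ln R)$ is not quantitative. Our results therefore do not contradict those fits. They show that the picture of two adjoining power laws and one fast crossover fails as the cutoff grows, and they give the picture that replaces it.
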